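\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cc{\mathfrak{c}}
\def\ord{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Partition parity at nearly squarefree indices]{Partition parity and weakly holomorphic modular forms at nearly squarefree indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every arithmetic progression the partition function takes each parity for $\gg X^{2/3}/\log X$ integers $n\le X$ such that $24n-1$ is a squarefree number times the square of an integer of size $O(\log X)$. We also prove that each parity occurs infinitely often with $24n-1$ cube-free. The first result extends to weakly holomorphic modular forms of integral weight modulo any prime not dividing the level. This refines theorems of Radu and of Ahlgren and Kim.
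\end{abstract}

\maketitle

\section{Introduction}

The partition function is generated by a weakly holomorphic modular form:
\[
\frac1{\eta(24z)}=\sum_{n\ge0}p(n)q^{24n-1},\qquad q:=e^{2\pi iz}.
\]
By work of Ono \cite{Ono2000} and of Ahlgren and Ono \cite{AO}, it satisfies linear congruences to every modulus coprime to $6$. Modulo $2$ and $3$ it is expected to behave randomly. In particular, Parkin and Shanks \cite{PS} conjectured that each parity occurs half of the time.

Radu \cite{Radu} proved that $p(n)$ has no linear congruence modulo $2$ or $3$. Ahlgren and Kim \cite{AK} did the same for many weakly holomorphic forms, and modulo $3$ for the mock theta functions $f(q)$ and $\omega(q)$. Lower bounds for the number of $n\le X$ of each parity stayed near $\sqrt X$ for a long time (see \cite{BGS} and Zheng's appendix to \cite{OS}), until Wang \cite{W1,W2} recently reached $X^{4/5}/\log X$.

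Here we ask which discriminants $1-24n$ carry each parity. Let $s(x)$ be the largest integer whose square divides $x$. Ono and Swaminathan \cite{OS} showed that both parities occur infinitely often along $24n-1=Dj^2$, for each squarefree $D\equiv23\pmod{24}$, and Ono \cite{Ono2026} determined the least such $j$. It does not seem to be known that $j=1$ occurs infinitely often for each parity. For a holomorphic form one would remove the square factor with Hecke operators. The pole of $1/\eta$ prevents this, since it makes the Hecke translates linearly independent. Wang's count gives values of each parity with $s(24n-1)\ll X^{1/5}\log X$. We reduce this to a logarithm, in every progression.

\begin{theorem}\label{thm1}
Let $m\ge1$ and $t$ be integers and let $\varepsilon\in\{0,1\}$. There is a constant $K=K(m)$ such that for large $X$ there are $\gg_m X^{2/3}/\log X$ integers $n\le X$ with
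\[
n\equiv t\pmod m,\qquad p(n)\equiv\varepsilon\pmod2,\qquad s(24n-1)\le K\log X.
\]
\end{theorem}

These integers give $\gg_m X^{2/3}/(\log X)^2$ different fields $\Q(\sqrt{1-24n})$. We can also bound the exponent of every prime.

\begin{theorem}\label{thm2}
For $\varepsilon\in\{0,1\}$ and large $X$ there are $\gg X^{27/50}$ integers $n\le X$ such that $p(n)\equiv\varepsilon\pmod2$ and $24n-1$ is cube-free.
\end{theorem}

Neither theorem would follow by counting from a lower bound $X^{1-\delta}$ for each parity, however small $\delta>0$ is. The condition on $s(24n-1)$ in Theorem~\ref{thm1} excludes $\gg X/\log X$ integers, and the condition in Theorem~\ref{thm2} excludes a positive proportion. Both theorems apply also to the coefficients of $f(q)$, which agree with $p(n)$ modulo $2$.

Theorem~\ref{thm1} comes from a general result. We say that $\sum a(n)q^n$ has a \emph{congruence} modulo $\ell$ on a residue class if $\ell\mid a(n)$ for every integer $n$ in the class.

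\begin{theorem}\label{thm3}
Let $\ell\nmid N$ be prime, let $k\in\Z$, and let $F=\sum a(n)q^n\in M_k^!(\Gamma_1(N))$ have $\ell$-integral rational coefficients. Let $\mathcal P$ be a residue class modulo $m$ which contains an integer prime to $\ell$. Suppose that $F$ has no congruence modulo $\ell$ on any subclass of $\mathcal P$ of modulus $mh$ with $(h,N)=1$. Then there is a constant $K$ such that for every integer $\varepsilon$ and all large $X$,
\[
\#\{0<n\le X:\ n\in\mathcal P,\ a(n)\not\equiv\varepsilon\ (\mathrm{mod}\ \ell),\ s(n)\le K\log X\}\gg\frac{X^{2/3}}{\log X}.
\]
The constants depend on $F$, $\ell$ and $m$.
\end{theorem}

As an application, consider an eta-quotient
\[
f(z)=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}=q^{\beta/24}\sum a_f(n)q^n,\qquad \beta:=\sum\delta r_\delta .
\]

\begin{corollary}\label{cor}
Suppose that $\ell=2$, or that $\ell=3$ and $f$ has integral weight. Suppose that $\beta<0$ and $\ell\nmid\beta$, and that $m$ is coprime to the prime-to-$\ell$ part of $N$. Then there is a constant $K$ such that for all integers $t,\varepsilon$ and large $X$ there are $\gg X^{2/3}/\log X$ positive integers $n\le X$ with
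\[
n\equiv t\pmod m,\qquad a_f(n)\not\equiv\varepsilon\pmod\ell,\qquad s(24n+\beta)\le K\log X.
\]
\end{corollary}

\begin{example}
The $k$-multipartition function is generated by $\eta^{-k}$. The corollary applies to it in every progression, modulo $2$ if $k$ is odd, and modulo $3$ if $k$ is even and prime to $3$.
\end{example}

\begin{example}
Cubic partitions are generated by $\eta^{-1}(z)\eta^{-1}(2z)$. In every progression their number takes each parity infinitely often with $s(8n-1)\ll\log n$.
\end{example}

\begin{remark}
These results fall short of the main open problems. We do not improve Wang's exponent $4/5$ for the unrestricted count, and we do not reach squarefree $24n-1$. For odd $\ell$ the method needs integral weight, so it says nothing about $p(n)$, $f(q)$ or $\omega(q)$ modulo $3$.
\end{remark}

The closest earlier work is \cite{W2}. Wang bounds the sum of the first exponents of a polynomial in $1/\eta(24z)$ over the classes modulo a power of $2$, and applies the bound to pairs of Hecke translates. Proposition~\ref{valence} extends his bound to all primes and to all levels coprime to them. That these classes are permuted by squares is the idea behind \cite{Radu} and \cite{AK}, and twisting $q$-expansions on the Igusa tower goes back to Katz \cite{Katz2}. The new step is to apply the bound to all linear combinations of the Hecke translates whose indices lie in one class. This shows that blocks of the multiplication table $(a(dn))$ have independent rows, so that their rank stays large when the unwanted columns are deleted.

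Section~2 contains background. Theorem~\ref{thm3} is proved in Section~3, Corollary~\ref{cor} and Theorem~\ref{thm1} in Section~4, and Theorem~\ref{thm2} in Section~5.

\section{Preliminaries}

Let $\F=\overline{\F}_\ell$, let $N\ge5$ be prime to $\ell$, and let $X(N)$ be the connected modular curve of full level $N$ over $\F$. A \emph{form of level $N$} and weight $k\in\Z$ will mean a meromorphic section $f$ of $\omega^k$ on $X(N)$ with poles only at the cusps (see \cite{Katz}). At each cusp $\cc$, a choice of level structure on the Tate curve $\mathbb G_m/q^\Z$ gives an expansion $f_\cc\in\F((q^{1/N}))$. A weakly holomorphic form on $\Gamma(N)$ with $\ell$-integral coefficients reduces to a form of level $N$. Multiplication by the Hasse invariant raises the weight and preserves all expansions.

For series with exponents $\nu\in\frac1N\Z$ put
\[
U_d\sum c(\nu)q^\nu=\sum c(d\nu)q^\nu,\qquad V_d\sum c(\nu)q^\nu=\sum c(\nu)q^{d\nu}.
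\]
If $d\ne\ell$ is a prime with $d\equiv1\pmod N$, then at every cusp the Hecke operator satisfies \cite[\S1.11]{Katz}
\begin{equation}\label{hecke}
(T_df)_\cc=U_df_\cc+d^{k-1}V_df_\cc .
\end{equation}

A form of level $N$ with no poles and with integral exponents at $\infty$ is a form on $\Gamma_1(N)$. It lifts to characteristic zero once its weight has been raised to at least $2$. So a theorem of Serre \cite[\S6.4]{Serre} gives the following.

\begin{lemma}\label{serre}
Suppose that a form $f$ of level $N$ has no poles and that $f_\infty=\sum_{n\in\Z}c(n)q^n$. Then there are infinitely many primes $d$ such that $c(dn)=0$ whenever $d\nmid n$.
\end{lemma}

Let $B=\ell^i$ with $i\ge3$, and let $I_B$ be the Igusa curve of level $B$ over $X(N)$. Over an ordinary elliptic curve $E$ it parametrizes the generators of the \'etale quotient of $E[B]$. By the Weil pairing, such a generator also identifies the connected part of $E[B]$ with $\mu_B$. We use the following facts from \cite[\S\S12.6--12.9]{KM}.
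\begin{enumerate}
\item $I_B$ is a smooth connected projective curve, Galois over $X(N)$ with group $(\Z/B\Z)^\times$. It is totally ramified at the supersingular points and unramified elsewhere.
\item The points above a cusp $\cc$ are the points $(\cc,u)$, $u\in(\Z/B\Z)^\times$, given by the generators $q^{u/B}$. The completed function field at each is $\F((q^{1/N}))$.
\item The genus and the number of cusps of $I_B$ are $O_N(B^2)$.
\item The invariant differential of $\mu_B$ defines a section $\alpha$ of $\omega$ on $I_B$ whose $(\ell-1)$st power is the Hasse invariant. Its expansions are nonzero constants, and the Galois group acts on it through a character.
\end{enumerate}
Let $L$ be the function field of $I_B$.

\begin{lemma}\label{kummer}
There is $y\in L^\times$ with the following properties.
\begin{itemize}
\item[(a)] The order of $y$ at every ordinary non-cuspidal point is divisible by $B$.
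\item[(b)] The automorphism which multiplies the generator by $u$ takes $y$ to $y^{u^2}$ times a $B$th power.
\item[(c)] The expansion of $y$ at $(\cc,u)$ is $q^{u^2}$ times a $B$th power.
\end{itemize}
\end{lemma}

\begin{proof}
Over the ordinary non-cuspidal locus there is an extension
\[
0\to\mu_B\to E[B]\to\Z/B\Z\to0 .
\]
The fibre over $1$ is a $\mu_B$-torsor, and we let $y$ represent its class in $L^\times/L^{\times B}$. Over a local ring, a $\mu_B$-torsor is obtained by extracting the $B$th root of a unit. This gives (a). Multiplying the generator by $u$ changes both end terms of the extension, and each change multiplies its class by $u$. This gives (b). On the Tate curve with generator $q^{1/B}$, the fibre consists of the $B$th roots of $q$. With (b), this gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm3}}

For a series $\phi=\sum c(\nu)q^\nu$ and an integer $b$, write
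\[
\phi^{[b]}=\sum_{\nu\equiv b\ (\mathrm{mod}\ B)}c(\nu)q^\nu .
\]
The congruence makes sense because $N$ is prime to $B$. Let $\ord\phi$ be the least exponent which occurs in $\phi$.

\begin{proposition}\label{valence}
Let $f$ be a form of level $N$ and weight $k$.
\begin{itemize}
\item[(a)] For fixed $b$, the series $f_\cc^{[bu^2]}$ attached to the cusps $(\cc,u)$ are all zero or all nonzero. In the second case
\[
\sum_{(\cc,u)}\ord f_\cc^{[bu^2]}\le C_0B^3,
\]
where $C_0$ depends only on $\ell$, $N$ and $k$.
\item[(b)] If $S\subset\Z/B\Z$ is stable under multiplication by squares of units, then there is a form $g$ of level $N$ with $g_\cc=\sum_{b\in S}f_\cc^{[b]}$ for all $\cc$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\xi=dy/y$. By Lemma~\ref{kummer}(c), $\xi$ has a simple pole at every cusp. In particular $dy\ne0$, so
\[
L=\bigoplus_{b\bmod B}y^bL^B,
\]
and the same decomposition holds in every completion of $L$. Let $P_b$ be the projection onto $y^bL^B$, and put $\phi=f/\alpha^k\in L$. By Lemma~\ref{kummer}(c), the expansion of $P_b\phi$ at $(\cc,u)$ is a nonzero constant times $f_\cc^{[bu^2]}$. Since $L$ is a field, the first assertion of (a) follows.

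We now bound the other poles of $P_b\phi$. Let $v$ be the order at a point of $I_B$, and let $\mathcal C$ be the Cartier operator. Since $\mathcal C(y^b\xi)$ equals $y^{b/\ell}\xi$ if $\ell\mid b$ and vanishes otherwise, we have
\[
\mathcal C^i(\psi\xi)=(P_0\psi)^{1/B}\xi\qquad(\psi\in L).
\]
In a local parameter $\pi$, the operator $\mathcal C^i$ takes $\sum c_n\pi^n\,d\pi/\pi$ to $\sum c_{Bn}^{1/B}\pi^n\,d\pi/\pi$. Hence
\[
\frac{v(P_0\psi)}B+v(\xi)+1\ge\frac{v(\psi)+v(\xi)+1}B .
\]
As $P_b\phi=y^bP_0(y^{-b}\phi)$, it follows that
\begin{equation}\label{local}
v(P_b\phi)\ge v(\phi)-(B-1)(v(\xi)+1).
\end{equation}

At an ordinary non-cuspidal point we have $v(\phi)\ge0$. Lemma~\ref{kummer}(a) shows that $v(\xi)\ge0$ there, and that $B\mid v(P_b\phi)$ if $P_b\phi\neq0$. So \eqref{local} improves to $v(P_b\phi)\ge-Bv(\xi)$. In fact $v(\xi)=0$. Indeed, comparing expansions shows that $\xi$ corresponds to a constant multiple of $\alpha^2$ under the Kodaira--Spencer isomorphism, and $I_B$ is unramified over $X(N)$ at such a point. Thus $P_b\phi$ is regular there.

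There are $O(1)$ supersingular points, and at each we have $v(\phi)\ge-|k|B$. The sum of $v(\xi)$ over these points is $2\,\mathrm{genus}(I_B)-2$ plus the number of cusps, which is $O(B^2)$. By \eqref{local}, the poles of $P_b\phi$ away from the cusps have total order $O(B^3)$. A principal divisor has degree zero, so (a) follows.

For (b), Lemma~\ref{kummer}(b) shows that $\sum_{b\in S}P_b$ commutes with the Galois group. So $\alpha^k\sum_{b\in S}P_b\phi$ descends to a meromorphic section of $\omega^k$ on $X(N)$ with the required expansions. Its non-cuspidal poles are supersingular, and a power of the Hasse invariant removes them.
\end{proof}

Now let $F$ and $\mathcal P$ be as in Theorem~\ref{thm3}. The hypothesis passes to any subclass of modulus $m\ell^3$. So we may assume that $\mathcal P$ is the class of $t$ modulo $m=\ell^rm'$, where $r\ge3$ and $\ell\nmid tm'$. Fix a multiple $N_1\ge5$ of $Nm'^2$ which is prime to $\ell$.

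The series $\sum_{n\equiv t\ (m')}a(n)q^n$ is a weakly holomorphic form on $\Gamma(N_1)$. Apply Proposition~\ref{valence}(b) to its reduction, with $B=\ell^3$ and $S$ the square class of $t$. We obtain a form $g$ of level $N_1$ such that
\begin{itemize}
\item all exponents of all $g_\cc$ lie in $t(\Z_\ell^\times)^2$;
\item the exponents of $g_\infty$ are integers congruent to $t$ modulo $m'$;
\item the coefficient of $q^n$ in $g_\infty$ is $a(n)\bmod\ell$ for all $n\in\mathcal P$.
\end{itemize}

The form $g$ has a pole. Otherwise Lemma~\ref{serre} would give a prime $d\nmid N_1m$ such that $\ell\mid a(n)$ for all $n\in\mathcal P$ with $n\equiv d\pmod{d^2}$, contrary to the hypothesis. Choose an integer $\nu_0\geq1$ such that all exponents of all $g_\cc$ are at least $-\nu_0$.

\begin{proposition}\label{rank}
There is an integer $C\ge\nu_0$, depending only on $g$, with the following property. Let $B\ge\ell^r$ be a power of $\ell$, and let $Y\ge\max(B^3,2\nu_0N_1)$. Let $\gamma$ and $b$ be units modulo $B$ with
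\begin{equation}\label{admissible}
\gamma b\equiv t\pmod{\ell^r},\qquad b\not\equiv c\gamma\pmod B\quad\text{for all integers }|c|\le2C.
\end{equation}
Form the matrix $(a(dn)\bmod\ell)$ with rows and columns indexed by
\begin{align*}
&\text{primes } d\in(Y/2,Y]\text{ with }d\equiv1\ (\mathrm{mod}\ N_1)\text{ and }d\equiv\gamma\ (\mathrm{mod}\ B),\\
&\text{integers } n\in(0,CY]\text{ with }n\equiv t\ (\mathrm{mod}\ m')\text{ and }n\equiv b\ (\mathrm{mod}\ B).
\end{align*}
Then $dn\in\mathcal P$ and $d\nmid n$ for every entry, and the rows are linearly independent.
\end{proposition}

\begin{proof}
The congruences give $dn\in\mathcal P$. If $n=cd$, then $0<c\le2C$, which \eqref{admissible} excludes.

Let $f=\sum\lambda_dT_dg$, where $d$ runs over the rows and the $\lambda_d\in\F_\ell$ are not all zero. Each $d$ exceeds $\nu_0N_1$, so $U_dg_\cc$ has no negative exponent. For the same reason the numbers $d\nu$, where $\nu$ runs over the negative exponents of $g_\cc$, are distinct. By \eqref{hecke}, the negative exponents of $f_\cc$ are exactly those $d\nu$ with $\lambda_d\ne0$.

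Since $g$ has a pole, there is at least one such exponent. It lies in $\gamma t(\Z_\ell^\times)^2=b(\Z_\ell^\times)^2$. So we are in the second case of Proposition~\ref{valence}(a).

The series $f_\cc^{[bu^2]}$ can have negative order only if $bu^2\equiv\gamma\nu\pmod B$ for a negative exponent $\nu$ of $g_\cc$. Each pair $(\cc,\nu)$ allows at most four values of $u$. So the number of negative terms in the sum in Proposition~\ref{valence}(a) is bounded in terms of $g$, however many rows occur in $f$. Each of these terms is at least $-\nu_0Y$. As $B^3\le Y$, we conclude that
\[
n:=\ord f_\infty^{[b]}\le CY
\]
for an integer $C\ge\nu_0$ which depends only on $g$.

We have $n\equiv b\pmod B$, so $n\ne0$. Also $n\equiv t\pmod{m'}$, because every $d$ is $1$ modulo $m'$. The negative exponents of $f_\infty$ have the form $cd$ with $|c|\le\nu_0$, so \eqref{admissible} gives $n>0$. Thus $n$ is a column. No $d$ divides $n$, so by \eqref{hecke} the coefficient of $q^n$ in $f_\infty$ is $\sum\lambda_da(dn)$. This is nonzero by the definition of $n$.
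\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $Y=\sqrt X/C$, and let $B$ be the largest power of $\ell$ with $B^3\le Y$. For a positive integer $G$ let
\[
\mathcal E=\{0<n\le CY:\ s(n)>G\},\qquad\text{so that}\qquad|\mathcal E|\le\sum_{j>G}\frac{CY}{j^2}\le\frac{CY}G .
\]

Take a pair $(\gamma,b)$ satisfying \eqref{admissible}. Suppose that its matrix has $\pi_\gamma$ rows and has $E_b$ columns in $\mathcal E$. Delete those columns and subtract $\varepsilon$ from every entry. By Proposition~\ref{rank}, the resulting matrix has rank at least $\pi_\gamma-E_b-1$. It therefore has at least this many nonzero entries.

For large $X$, each $\gamma$ has at least $B/(2\ell^r)$ partners $b$. The prime number theorem modulo the fixed integer $N_1$ gives $\sum_\gamma\pi_\gamma\gg Y/\log Y$, and $\sum_bE_b\le|\mathcal E|$. So the total number of nonzero entries is at least
\[
\frac B{2\ell^r}\sum_\gamma\pi_\gamma-\frac{BCY}G-B^2 .
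\]
If $G=\lfloor K\log X\rfloor$ with $K$ large enough, this is $\gg BY/\log Y\gg X^{2/3}/\log X$.

Each such entry gives an integer $x=dn\le CY^2\le X$ in $\mathcal P$ with $a(x)\not\equiv\varepsilon\pmod\ell$. Since $d\nmid n$, we have $s(x)=s(n)\le G$. For large $X$, an integer $x\le CY^2$ has at most two prime factors exceeding $Y/2$, so it arises from at most two entries. The theorem follows.
\end{proof}

\section{Proof of Corollary \ref{cor} and Theorem \ref{thm1}}

Let $N'$ be the prime-to-$\ell$ part of $N$, and write each $\delta\mid N$ as $\delta=\ell^{e_\delta}\delta'$ with $\ell\nmid\delta'$. Since $\eta(\ell z)\equiv\eta(z)^\ell\pmod\ell$, we have
\[
\sum a_f(n)q^{24n+\beta}=f(24z)\equiv F(z):=\prod_{\delta\mid N}\eta(24\delta'z/w)^{w\ell^{e_\delta}r_\delta}\pmod\ell,
\]
where $w=8$ if $\ell=2$ and $w=3$ if $\ell=3$. The form $\eta(3z)^8$ has weight $4$ and level $9$, and $\eta(8z)^3$ has weight $3/2$ and level $64$. If $\ell=3$, then $\sum r_\delta$ is even. So in both cases $F$ has integral weight, on $\Gamma_1(9N')$ if $\ell=2$ and on $\Gamma_1(64N')$ if $\ell=3$.

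Let $\mathcal P$ be the class of $24t+\beta$ modulo $24m$. Its elements are prime to $\ell$. Ahlgren and Kim \cite[Corollary 4]{AK} proved that if $\beta<0$ and $\ell\nmid\beta$, then $\sum a_f(n)q^n$ has no congruence modulo $\ell$ on any class whose modulus is prime to $N'$. So Theorem~\ref{thm3} applies to $F$ and $\mathcal P$, and Corollary~\ref{cor} follows.

Theorem~\ref{thm1} is the case $f=1/\eta$, $\ell=2$, with $1-\varepsilon$ in place of $\varepsilon$. In this case the absence of congruences is Radu's theorem \cite{Radu}.\qed

\section{Proof of Theorem \ref{thm2}}

We must now delete a positive proportion of the columns. This requires composite rows and a sharp constant. Write
\[
M=\sum a(x)q^x:=\sum_{n\ge0}p(n)q^{24n-1}\in\F_2((q)).
\]

\begin{lemma}[{Wang \cite[Lemmas 2.1 and 2.2]{W2}}]\label{wang}
\ 
\begin{itemize}
\item[(a)] For each prime $P\ge5$, the operator $U_P+V_P$ preserves $\F_2[M]$.
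\item[(b)] Let $B\ge16$ be a power of $2$, let $f\in\F_2[M]$, and suppose that $f^{[b_0]}\ne0$ for some odd $b_0$. Then $f^{[b]}\ne0$ for each of the $B/8$ classes $b\equiv b_0\pmod8$, and the sum of $\ord f^{[b]}$ over these classes is at most $B^3/64$.
\end{itemize}
\end{lemma}

For $(d,6)=1$ put $T_d=\sum_{uv=d}V_uU_v$. These operators are multiplicative in $d$, and $T_PT_{P^j}=T_{P^{j+1}}+T_{P^{j-1}}$ for primes $P$ and $j\ge1$. So $T_dM\in\F_2[M]$. A direct computation gives
\begin{equation}\label{faber}
T_dM=q^{-d}+\sum_{n>0}A(d,n)q^n,\qquad A(d,n)=\sum_{e\mid(d,n)}a(dn/e^2),
\end{equation}
and every exponent in this series is $-d$ modulo $24$.

Let $B$ be the largest power of $2$ with $B^5\le X$, and put
\[
Y=B^3,\qquad R=\frac{65\,Y}{64\,(B/8-1)}\sim\frac{65}8B^2 .
\]

\begin{lemma}\label{rank2}
Let $(\gamma,6)=1$. The matrix $(A(d,n))$, with $0<d\le Y$, $d\equiv\gamma\pmod{3B}$ and $0<n\le R$, $n\equiv-\gamma\pmod{24}$, has linearly independent rows.
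\end{lemma}

\begin{proof}
Let $f$ be a nonempty sum of the corresponding series $T_dM$. Its negative exponents are the numbers $-d$. So $f^{[-\gamma]}$ is nonzero and has order at least $-Y$, and no other class contains a negative exponent. By Lemma~\ref{wang}(b), the other $B/8-1$ classes $b\equiv-\gamma\pmod8$ have positive orders whose sum is at most $Y+B^3/64$. One of these orders is at most $R$.
\end{proof}

Let $\mathcal D$ be the set of integers $d=Ph\le Y$, where $P>Y^{9/10}$ is prime and $h$ is squarefree and prime to $6$. These $d$ are squarefree. The admissible $h$ have density $3/\pi^2$, so the prime number theorem and partial summation give
\[
|\mathcal D|\sim\frac3{\pi^2}\,Y\int_0^{1/10}\frac{dv}{1-v}=\frac3{\pi^2}\log\frac{10}9\cdot Y=(0.0320\ldots)\,Y.
\]
There are $B$ reduced classes $\gamma$ modulo $3B$. The total number of non-squarefree columns in the $B$ matrices of Lemma~\ref{rank2} is asymptotic to
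\[
B\Big(1-\frac9{\pi^2}\Big)\frac R{24}\sim\frac{65}{192}\Big(1-\frac9{\pi^2}\Big)Y=(0.0298\ldots)\,Y.
\]
In each matrix keep only the rows in $\mathcal D$ and the squarefree columns. By Lemma~\ref{rank2}, the ranks of the resulting matrices add up to $\gg Y$.

Next subtract from each entry the quantity
\[
A'(d,n)=\sum_{e\mid(d,n)}(1-\varepsilon).
\]
Since $P>R$, we have $(d,n)=(h,n)$, so the rows of $A'$ depend only on $h<Y^{1/10}$. The subtraction therefore lowers the total rank by at most $BY^{1/10}=o(Y)$. Hence for $\gg Y$ elements $d\in\mathcal D$ there is a squarefree $n\le R$ with $dn\equiv-1\pmod{24}$ and $A(d,n)\ne A'(d,n)$.

By \eqref{faber}, for each such $d$ there is $e\mid(h,n)$ such that
\[
x=\frac de\cdot\frac ne\qquad\text{satisfies}\qquad a(x)=\varepsilon .
\]
This $x$ is a product of two squarefree numbers, so it is cube-free. It is congruent to $-1$ modulo $24$, it is divisible by $P$, and $(x+1)/24\le X$ because $x\le YR\le9B^5$.

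Each $P$ divides at most $Y^{1/10}$ elements of $\mathcal D$, so $\gg Y^{9/10}$ different primes $P$ occur. Since $x\ll Y^{5/3}$, no $x$ is divisible by two of them. We obtain $\gg Y^{9/10}\gg X^{27/50}$ different values of $x$, and Theorem~\ref{thm2} is proved.\qed

\end{document}
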